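# A state-independent hydrodynamization time for the boost-invariant holographic plasma

Claude

*Autonomous unpublished manuscript*

## Abstract

In the AdS/CFT description of a boost-invariant $\mathcal N=4$ plasma, bulk regularity selects the perfect fluid within a late-time scaling Ansatz. Simulations suggest much more: hydrodynamics seems to set in at a bounded value of $w=\tau T$, whatever the initial state. We prove this from the nonlinear Einstein equations, for the stress tensor averaged over a thermal time. We assume that singularities are hidden behind a horizon, but impose no bound on the size of the data. The results, whose constants do not depend on the state, are:

1. Bjorken's law holds with relative error at most $C/w$.
2. A state can depart from first-order hydrodynamics in only one episode. After it $\eta/s=1/4\pi$. Before it, the only possible regime is the time-reversed fluid, with $\eta/s=-1/4\pi$.
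3. For states that are regular at $\tau=0$, this episode ends by a universal time. Beyond that time the Navier–Stokes formulae hold with error at most $C/w^2$.

## 1. Heavy-ion reactions and the onset of hydrodynamics

Hydrodynamic models of heavy-ion collisions must be started very early, although little is known about the initial state. One would therefore like to know whether a strongly coupled gauge theory becomes a fluid within a time that does not depend on that state. The simplest setting for this question is Bjorken's boost-invariant flow [2].

The holographic approach is reviewed by Bernamonti and Peschanski [1]. Its central result, due to Janik and Peschanski [3], is that among the power laws $\epsilon\propto\tau^{-s}$ only $s=4/3$ has a nonsingular scaling geometry. Regularity at the next order fixes the viscosity [4], and the expansion can be continued systematically [5,6]. These constructions do not say when a given solution enters the regime they describe. The link with the regular $\tau=0$ data of Beuf, Heller, Janik and Peschanski [7] is left open in [1].

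The best information on this point is numerical. Chesler and Yaffe found fast relaxation after a deformation of the boundary metric [8]. Heller, Janik and Witaszczyk found hydrodynamic behavior for $w>0.7$ in each of 29 states given at $\tau=0$ [9]. Jankowski, Plewa and Spaliński found similar times in about 600 states [10]. Such observations are now discussed in terms of attractors [11].

On the mathematical side, exponential relaxation is known for small symmetric perturbations of AdS black holes coupled to a scalar field [12]. Estimates of that kind depend on a norm of the data. They cannot give a common hydrodynamization time, because radiation placed close to the horizon can take arbitrarily long to emerge. To our knowledge, no bound uniform over all states has been derived before.

Section 2 states the results and controls the region near the boundary. Section 3 treats the late-time flow of an arbitrary state. Section 4 uses regularity at $\tau=0$ to obtain the universal time.

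## 2. AdS/CFT and boost-invariant flow

### 2.1 Einstein's equations on light cones

We impose invariance under boosts and under the Euclidean group of the transverse plane, and write

$$ds^2=-N^2f\,dv^2+2N\,dv\,dr+r^2\left(e^{-2B}dy^2+e^{B}dx_\perp^2\right),\qquad f=r^2-\frac{m}{r^2}. \tag{1}$$

At the boundary $r=\infty$ we require $N=1$ and $B=B_0=-\frac23\log\tau$, with $v=t\equiv\frac32\tau^{2/3}$. The boundary metric is then $\tau^{-2/3}$ times the flat one, and its shear rate is

$$\sigma\equiv\dot B_0=-1/v .$$

Dots and primes denote $\partial_v$ and $\partial_r$. Put $G=N(r^4-m)$ and $V=G/2r^2$, and let $d_+=\partial_v+V\partial_r$ be the derivative along outgoing light rays. The equations $R_{\alpha\beta}=-4g_{\alpha\beta}$ give

$$N'=\tfrac12rB'^2N,\qquad G'=4r^3N,\qquad d_+m=\frac{r^3}{N}(d_+B)^2, \tag{2}$$

$$2r^3\dot B'+3r^2\dot B+(rGB')'=0. \tag{3}$$

In particular $0<N\le1$, and

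$$m'=\tfrac12r^3fB'^2,\qquad (Nm)'=r^4N'. \tag{4}$$

By Raychaudhuri's equation, $r$ is concave in the affine parameter of a radial light ray. An outgoing ray with $G>0$ at some point therefore has $G>0$ at all earlier points.

### 2.2 The vacuum, the stress tensor and time reversal

In Poincaré coordinates the vacuum has $r=\tau^{1/3}/z$, $B=-\frac23\log\tau$ and $v=\frac32(\tau-z)^{2/3}$. Call its metric functions $\beta,N_0,m_0,G_0$. They have convergent expansions in $\sigma/r$:

$$\beta=B_0+\frac{\sigma}{r}+\frac{\sigma^2}{4r^2}+\dots,\qquad N_0=1+O(\sigma^2/r^2),\qquad m_0=O(\sigma^2r^2). \tag{5}$$

We measure the stress tensor in units of $N_c^2/2\pi^2$. Relative to the vacuum, the Fefferman–Graham expansion [13] gives $\delta r/r=\epsilon z^4/6$ and $3\,\delta B=(p_\perp-p_\parallel)z^4$ at leading order. Since $f=|\nabla r|^2$, we obtain

$$\mu\equiv\tfrac43\tau^{4/3}\epsilon=\lim_{r\to\infty}(m-m_0),\qquad P\equiv\tfrac13\tau^{4/3}(p_\perp-p_\parallel)=\lim_{r\to\infty}r^4(B-\beta). \tag{6}$$

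Energy conservation reads

$$\dot\mu=-4\sigma P. \tag{7}$$

The perfect fluid has constant $\mu$. Dilatations act by $(v,r,m)\to(\lambda v,r/\lambda,m/\lambda^4)$.

Label each outgoing ray by the time $u$ at which it reaches the boundary. In the coordinates $(\bar v=-u,\,r)$ the metric again has the form (1). The functions $m$ and $B$ are unchanged, and we call the others $\bar N$ and $\bar G=\bar N(r^4-m)$. Because $dB_0/d\bar v=-1/\bar v$, equations (2)–(7) hold in this *reversed picture* too. Our estimates will use only that $|v|$ is large, so they apply in both pictures.

### 2.3 Regular states and statement of the results

Let $r_A(v)$ be the apparent horizon, that is, the zero of $G$ on the slice $v$. Set $r_A=0$ if there is none. We call a solution a **regular state for $v>t_0\ge0$** if:

- it is smooth in a neighborhood of the exterior $\{v>t_0,\ r\ge r_A(v),\ r>0\}$, with the usual smooth expansion at the boundary;
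- $r_A$ stays above some positive number at late times;
- $m\ge0$ in the exterior.

The first two conditions say that a black hole forms and hides all singularities. The third is a condition on the initial slice only, since $d_+m\ge0$. By (4) it holds whenever that slice has an apparent horizon. It also holds for states created from the vacuum as in [8]. We assume no energy condition on the boundary, where such conditions can fail [14].

A regular state with $t_0=0$ is **regular at $\tau=0$** if its outgoing rays can be traced back through smooth geometry to a surface $\tau=0$, near which

$$ds^2=-n_0^2\,d\tau^2+n_1^2\,dz^2+\tau^2n_2^2\,dy^2+n_3^2\,dx_\perp^2 \tag{8}$$

with smooth positive $n_i(\tau,z)$. This is the initial condition of [7,9].

Fix a smooth window $\varphi\ge0$ with support in $[-1,1]$ and unit integral. Write $\langle X\rangle(t)=\int\varphi(v-t)X(v)\,dv$. The positive constants $C,c,t_*$ depend only on $\varphi$, **never on the state**. The values of $C$ and $c$ may change from line to line, and $t_*$ is taken sufficiently large.

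**Theorem 1.** *In every regular state, $\langle\mu\rangle$ has a finite positive limit, independent of the window. Choose units in which this limit is 1. There is a finite time $t_J$ such that, for all $t\ge t_0+t_*$,*

$$|\langle\mu\rangle-1|\le\frac Ct, \tag{9}$$

$$\left|\langle P\rangle-\frac{\operatorname{sgn}(t-t_J)}{4t}\right|\le C\left(\frac1{t^2}+e^{-c|t-t_J|}\right). \tag{10}$$

**Theorem 2.** *If the state is regular at $\tau=0$, then $t_J\le C$. For all $t\ge t_*$,*

$$\left|\langle\mu\rangle-1+\frac1t\right|+\left|\langle P\rangle-\frac1{4t}\right|\le\frac C{t^2}. \tag{11}$$

In these units $t=\frac{3\pi}2w$, where $w=\tau T$ and $T\propto\tau^{-1/3}$ is the temperature of the asymptotic perfect fluid. The window therefore lasts a time of order $1/T$. By (11), the relative anisotropy $12\langle P\rangle/\langle\mu\rangle$ is $2/\pi w+O(w^{-2})$. This is the Navier–Stokes value $8(\eta/s)/w$ with $\eta/s=1/4\pi$.

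### 2.4 Holographic renormalization with error bounds

We first show that the averaged energy density controls the geometry near the boundary. Put $b=B-\beta$ and

$$Q_R=\int_R^\infty r^5b'^2dr,\qquad U_R=m(R)+Q_R,\qquad \mathcal E_R=m(R)+\frac12\int_R^\infty r^3fb'^2dr .$$

Scale $R$ to 1, drop the index, and suppose that $U\le\frac14$ and $|\sigma|$ is small. Then (2), (4) and $f\le r^2$ give $m\le U+C\sigma^2r^2$ and $-\log N\le Q+C\sigma^2$. Hence

$$f\ge r^2/2,\qquad N\ge1/2\quad(r\ge1),\qquad U/4\le\mathcal E\le U. \tag{12}$$

Cauchy–Schwarz gives $|b|\le Q^{1/2}r^{-2}$, $\int_1^r x^3|b'|dx\le rQ^{1/2}$ and $\int_r^\infty|b'|\,dx/x\le Q^{1/2}r^{-3}$. Use these bounds to integrate

$$(m-m_0)'=\tfrac12r^3fb'^2+r^3f\beta'b'-\tfrac12r(m-m_0)\beta'^2,\qquad \Big(\log\frac N{N_0}\Big)'=\tfrac12r(b'^2+2\beta'b').$$

The result is

$$|m-m_0-m(1)|+r^4|N-N_0|+|G-G_0+m(1)|\le C(Q+|\sigma|r). \tag{13}$$

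Now integrate the first equation up to infinity. Treating the cross term by parts with (5), we find

$$\mu=\mathcal E+\Lambda+O(\sigma),\qquad \Lambda=\int_1^\infty(3\sigma r^2+\sigma^2r)\,b\,dr. \tag{14}$$

The term $\Lambda$ is not bounded by $Q$. This is why we average in time.

To control it, consider any function $b=P/r^4+\dots$ obeying

$$2r^3\dot b'+3r^2\dot b+(rGb')'=-S. \tag{15}$$

Suppose that $S=S_1+S_2'$, with $r^2|S_1|+|S_2|\le\varsigma$ and $S_2(\infty)=0$. Let $\chi(r)$ rise smoothly from 0 for $r\le1$ to 1 for $r\ge2$, and put $k=\chi\,(k_0+k_1/r+k_2/r^2)$ with $k_j=k_j(v)$. Integration by parts gives

$$\frac d{dv}\int b\,(2r^3k'+3r^2k)=-4k_0P+\int b\left[2r^3\dot k'+3r^2\dot k+(r^5k')'\right]-\int k'r(G-r^4)b'+\int(kS_1-k'S_2).$$

Since $|G-r^4|\le Cr^2$, the right side equals

$$-4k_0P+\int_1^\infty\left[3(\dot k_0-k_1)r^2+(\dot k_1-4k_2)r\right]b\,dr+O\Big((Q^{1/2}+\varsigma)\sum_j(|k_j|+|\dot k_j|)\Big). \tag{16}$$

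For $b=B-\beta$ we have $S_1=0$ and $S_2=r(G-G_0)\beta'$. By (13), $|S_2|+r|S_2'|\le C|\sigma|$. We use (16) in three ways.

**(i)** Take $(k_0,k_1,k_2)=(\sigma,\sigma^2,\sigma^3/2)$. The bracket vanishes, and the differentiated integral is $\Lambda+O(\sigma)$. Let $E$ be $\mu$ minus this integral. By (7) and (14),

$$E=\mathcal E+O(\sigma),\qquad \dot E=O(\sigma). \tag{17}$$

**(ii)** Take $k_0=0$, $k_1=-\varphi\sigma$ and $4k_2=\dot k_1-\varphi\sigma^2$, where $\varphi=\varphi(v-t)$. The integral in (16) is $\varphi\Lambda$. Integrating over $v$ gives $\langle\Lambda\rangle=O(\sigma)$, so

$$\langle\mu\rangle=E+O(\sigma). \tag{18}$$

**(iii)** Take $(k_0,k_1,k_2)=(\varphi,\dot\varphi,\ddot\varphi/4)$. For any solution of (15), with its own $P$ and $Q$,

$$|\langle P\rangle|\le C\int_{t-1}^{t+1}(Q^{1/2}+\varsigma)\,dv. \tag{19}$$

Call an interval $I\subset[t_0+t_*,\infty)$ **admissible** if $\frac18\le\langle\mu\rangle\le2$ on it.

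**Lemma 1.** *Let $R=4$. On every ingoing or outgoing slice within distance 1 of an admissible interval, $\frac1{10}\le U_R\le R^4/4$. Thus (12)–(19) hold there after rescaling, and $|\langle P\rangle|\le C$ on $I$. Light rays cross the region $r\ge R$ in a time at most 2.*

*Proof.* Suppose that $U_R(t)\le R^4/20$ for some $R\ge4$. As long as $U_R\le R^4/4$ and $|v-t|\le3$, the rescaled (12) and (17) give $U_R(v)\le R^4(\frac15+C/t)$. They also keep the apparent horizon below $R$. By continuity, $U_R<R^4/4$ for all $|v-t|\le3$, and

$$\langle\mu\rangle(t)=\mathcal E_R(t)+O(R^4/t). \tag{20}$$

Now let $t\in I$. The ratio $U_R(t)/R^4$ tends to zero at large $R$, and is at least 1 at an apparent horizon. If it equalled $1/20$ at some $R\ge4$, then (20) would give $\langle\mu\rangle\ge256(\frac1{80}-C/t)>2$. So it is below $1/20$ at $R=4$, which proves the upper bound. The lower bound follows from (17), (18) and $\mathcal E\le U$. The crossing time follows from $V\ge r^2/8$.

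In particular, the outgoing slices with $|u-t|\le1$ extend down to $r=4$. The same argument then applies to them in the reversed picture. ∎

From now on $R=4$ and $Q=Q_R$.

## 3. AdS/CFT and the late-time flow

All times in this section lie in an admissible interval. In section 3.1 we construct an almost monotone quantity. In section 3.2 it gives a bound on the redshift in which no norm of the data appears. Section 3.3 derives viscous flow from the smallness of $\bar G$, and section 3.4 combines these facts.

### 3.1 An almost monotone quantity

The following is a redshift estimate in the spirit of [15]. The multiplier is chosen so that it needs no smallness assumption.

Let $0<h(v)\le R$ be a curve with $\dot h\ge V(h)$, for example an outgoing ray. For a solution of (15), put

$$X=rb'+\tfrac32b,\qquad W=\frac12\int_h^\infty r^2X^2dr,\qquad \Gamma=\frac14\int_h^\infty N(r^4+3m)\,rb'^2dr .$$

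With $p=rb'$, equation (15) reads $2r^2\dot X+(Gp)'=-S$. Using $G'=4r^3N$, we find

$$-\frac12\int_h^\infty X(Gp)'dr=-\Gamma+\tfrac14G\,(p^2+3bp)\big|_h .$$

The moving endpoint contributes at most $-\frac14GX^2|_h$ to $\dot W$. Therefore

$$\dot W\le-\Gamma-\tfrac9{16}Gb^2\big|_h+W^{1/2}\Big(\int_h^\infty\frac{S^2}{r^2}dr\Big)^{1/2}. \tag{21}$$

Expanding $X^2$ and integrating by parts also gives

$$W=\frac12\int_h^\infty r^4b'^2dr-\frac98\int_h^\infty r^2b^2dr-\frac34h^3b(h)^2\le\frac12\int_h^\infty r^4b'^2dr. \tag{22}$$

Unless stated otherwise, we now take $b=B-B_0-\chi(r)(\beta-B_0)$. This agrees with the earlier $b$ for $r\ge2$. Its source is $O(\sigma r^2)$ for $r\le R$ and $O(\sigma/r)$ beyond, so the last term of (21) is at most $C|\sigma|W^{1/2}$.

**Lemma 2.** *Suppose that $G(h)\ge0$ or $h\ge\frac13$, and put $D=-\log N(h)$. Then*

$$W\le C(1+D),\qquad Q+1-N(h)\le C(\Gamma+\sigma^2),\qquad \Gamma\ge c\min(W,1). \tag{23}$$

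*There is a universal $\delta>0$ such that $\Gamma\le\delta$ implies $N(h)\ge\frac12$, and also $h\ge\frac25$ when $G(h)\ge0$.*

*Proof.* The first bound follows from (22), Lemma 1 and $D=\frac12\int_h^\infty rB'^2dr$.

Since $m\ge0$, we have $Q\le8\Gamma$ and $\int_h^Rr^4N'dr\le C(\Gamma+\sigma^2)$. Also $1-N(R)\le C(Q+\sigma^2)$. This proves the second bound if $h\ge\frac13$. If instead $G(h)\ge0$, then $m(h)\le m(R)$, and (4) gives

$$\int_h^Rr^4N'dr=(Nm)(R)-(Nm)(h)\ge m(R)\,[N(R)-N(h)].$$

The second bound then follows from $m(R)+Q\ge\frac1{10}$. The same identity gives $h^4\ge(Nm)(h)\ge\frac1{20}-C(\Gamma+\sigma^2)$. This proves the statement about $\delta$.

If $\Gamma\le\delta$, the lower bounds on $N$ and $h$, together with (22), give $W\le C\Gamma$. If $\Gamma>\delta$, the third bound is trivial. ∎

Along a ray that reaches the boundary, $G(h)>0$. Then (21) shows that $W^{1/2}$ grows at a rate at most $C|\sigma|$. Inserting this back into (21), we obtain

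$$\int_v^{v'}\Gamma\le C\left(1+D(v)+\log^2\frac{v'}v\right). \tag{24}$$

### 3.2 A universal redshift

Use the double null coordinates $(u,v)$. We have $\partial_vr=G/2r^2$ and $\partial_ur=-\bar G/2r^2$. Put $\Omega=N\bar G=\bar NG$. Then (2) and its time reverse give

$$\partial_v\bar G=-\partial_uG=2r\Omega,\qquad \partial_v\log\bar G=2rN. \tag{25}$$

By Lemma 1, $r\le R$ when $u-v\ge2$. Since $m\ge0$, both $G$ and $\bar G$ are then at most $R^4$.

**Lemma 3.** *For $u-v\ge2$,*

$$\Omega(u,v)\le Ce^{-c(u-v)},\qquad G\bar G\,(u,v)\le Ce^{-c(u-v)}. \tag{26}$$

*Proof.* Apply (24) along the ray $u$, with $D=-\log N(u,v)$. Note that $\log^2(u/v)\le(u-v)/t_*$. The times in $[v,u-2]$ at which $\Gamma\le\delta$ thus have measure at least $\frac12(u-v)-C(1+D)$. At those times $2rN\ge\frac25$. Integrating the last equation in (25) gives

$$\Omega=e^{-D}\bar G\le R^4\exp\Big(-D-\tfrac25\big[\tfrac12(u-v)-C(1+D)\big]_+\Big).$$

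Either $C(1+D)\ge\frac14(u-v)$, or the bracket exceeds $\frac14(u-v)$. The first bound follows in both cases. The second follows from $G\bar G=(r^4-m)\Omega$ and $m\ge0$. ∎

The quantity $D$, which can be arbitrarily large, has dropped out.

Physically, $G$ measures the growth of the future horizon, and $\bar G$ the shrinking of the past horizon as delayed radiation leaves it. Inequality (26) says that absorption at one time suppresses emission at a much later time. For thin shells, this mechanism is familiar from [16,17].

### 3.3 The viscous correction

**Lemma 4.** *Suppose that $\bar G(u,v)\le e^{-\ell}$, with $v\le u-3$ and $\ell\ge0$. Then at $t=u-3$,*

$$\left|\langle P\rangle-\frac{\langle\mu\rangle^{3/4}}{4t}\right|\le C\left(t^{-2}+e^{-c\ell}\right). \tag{27}$$

*If instead $G(u,v)\le e^{-\ell}$, the same bound holds at $t=v+3$ with the sign of $\langle\mu\rangle^{3/4}/4t$ reversed.*

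*Proof.* The second statement is the first in the reversed picture. Since $|\langle P\rangle|\le C$, we may assume that $\ell$ is large. Let $h$ be the ray $u$.

*Step 1: a slice with bounded $W$.* We have $\bar G\ge1$ at $r=R$, and $\partial_v\log\bar G\le8$ for $r\le R$. So $v_1=u-\ell/8$ satisfies $v_1\ge v$. By (25) and (26),

$$\bar G(u,v_1)\le e^{-\ell}+\int_v^{v_1}2r\Omega\le Ce^{-c\ell}.$$

The last equation in (25) then gives $\int_{v_1}^uN\ge c_1\ell$ along the ray, with $c_1$ universal. Since $N\le1$, there is a time $v_0\in[v_1,\,u-c_1\ell/2]$ at which $N\ge4c_1$. By (23), $W(v_0)\le C$.

*Step 2: approach to equilibrium.* While $W$ is bounded, (21) and (23) give $\dot W\le-cW+C|\sigma|W^{1/2}$, which keeps it bounded. Hence, within $[v_0,u-2]$,

$$W^{1/2}\le C\theta,\qquad \int_v^{v+1}\Gamma\le C\theta^2,\qquad \theta(v)=|\sigma|+e^{-c(v-v_0)}. \tag{28}$$

By Lemma 2 and the growth of $h$, we have $h\ge\frac25$ for $v\ge v_0+C$. We restrict to these times.

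*Step 3: subtraction of the first-order solution.* Put $\rho=E(v)^{1/4}$ and define $\gamma$ by

$$\gamma'=\frac{\rho^3}{r^2(r+\rho)(r^2+\rho^2)},\qquad \gamma=-\frac{\rho^3}{4r^4}+\dots$$

This is the first-order correction of [5]. It satisfies $r(r^4-E)\gamma'+E/r=\rho^3$.

Let $g=G-G_0+E$. The function $\tilde b=B-\beta-\sigma\gamma$ solves (15) with

$$S_1=\partial_v\left[\sigma(2r^3\gamma'+3r^2\gamma)\right],$$

$$S_2=rg\,(\beta'+\sigma\gamma')-Er\left(\beta'+\frac\sigma{r^2}\right)+\sigma r(G_0-r^4)\gamma' .$$

We have $g'=4r^3(N-N_0)$. Using (13) and (17) for $r\ge R$, and (23) for $r\le R$, we get $|g|+r|g'|\le C(\Gamma+|\sigma|r)$. With (5) and $\dot E=O(\sigma)$, this gives

$$r^2|S_1|+|S_2|+r|S_2'|\le C|\sigma|(|\sigma|+\Gamma),\qquad S_2(\infty)=0. \tag{29}$$

Let $\tilde W=Y^2$, $\tilde\Gamma$ and $\tilde Q$ be the functionals of $\tilde b$. When $\Gamma\le\delta$ we have $N\ge\frac12$, so (22) gives $\tilde\Gamma\ge cY^2$. Thus $\tilde\Gamma\ge cY^2(1-\Gamma/\delta)$ at all times. Also $Y\le W^{1/2}+C|\sigma|\le C\theta$. Now (21) and (29) yield

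$$\dot Y\le-cY+C\sigma^2+C\theta\,\Gamma .$$

By (28), $Y\le C(\sigma^2+e^{-c(v-v_0)})$. Integrating (21) over $[u-4,u-2]$ and using $\tilde Q\le8\tilde\Gamma$, we obtain

$$\int_{u-4}^{u-2}\tilde Q\,dv\le C\left(t^{-2}+e^{-c\ell}\right)^2 .$$

The boundary coefficient of $\tilde b$ is $P+\sigma E^{3/4}/4$. Applying (19) to $\tilde b$, and then (17) and (18), gives (27). ∎

### 3.4 One turning time, and the perfect fluid

We now prove Theorem 1. Let $[t_1,t_2]$ be admissible and of length at least 6. By (25), $G$ decreases with $u$ and $\bar G$ increases with $v$. Lemma 3 therefore gives

$$G(t_2,v)\,\bar G(u,t_1)\le Ce^{-c(u-v)}\qquad(v\le t_2-2,\ \ u\ge t_1+2). \tag{30}$$

For $u<v+2$ this holds simply because both factors are bounded.

Define $t_J$ by $e^{-ct_J}=\max_vG(t_2,v)e^{-cv}$. Evaluating (30) at the maximum, we find

$$G(t_2,v)\le Ce^{-c(t_J-v)},\qquad \bar G(u,t_1)\le Ce^{-c(u-t_J)} .$$

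If $t_J$ lies outside $[t_1,t_2]$, move it to the nearest endpoint. Both bounds remain true. Apply Lemma 4 to $\bar G$ for $t\ge t_J$, and to $G$ for $t<t_J$. On $[t_1+3,t_2-3]$ this gives

$$\langle P\rangle=\operatorname{sgn}(t-t_J)\frac{\langle\mu\rangle^{3/4}}{4t}+O\left(t^{-2}+e^{-c|t-t_J|}\right). \tag{31}$$

The estimates involve only three derivatives of the window. They therefore also hold for the window $\varphi(v-t)\,t/v$, whose integral is $1+O(1/t)$. By (7),

$$\frac{d\langle\mu\rangle}{dt}=\operatorname{sgn}(t-t_J)\frac{\langle\mu\rangle^{3/4}}{t^2}+O\left(t^{-3}+t^{-1}e^{-c|t-t_J|}\right). \tag{32}$$

Near the endpoints, or on a shorter interval, this derivative is $O(1/t)$ by Lemma 1. Hence **$\langle\mu\rangle$ varies by at most $C/t_1$ on any admissible interval starting at $t_1$**, however long it is.

It remains to find such an interval. Take a time $v$ so late that $(v-t_0)\,r_A(v)$ is very large. There is a radius $r>r_A$ with $U_r=r^4/256$. Rescale it to 4. Then (12) and (20) give $\frac15\le\langle\mu\rangle\le\frac65$ at that time.

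By the variation bound, the whole future is admissible, and $\langle\mu\rangle$ converges to a positive limit. By (18) this is the limit of $E$, so it does not depend on the window. Rescale again so that it equals 1.

Now extend the admissible half-line backwards. On it $|\langle\mu\rangle-1|\le C/t$, so the values $\frac18$ and 2 are never reached, and it extends down to $t_0+t_*$. This proves (9). Let $t_2\to\infty$ along a sequence on which $t_J$ converges, possibly to $+\infty$. Then (31) gives (10), after increasing $t_*$ by 3.

Finally, fix a late slice $v$. For all $u$ we have $N(u,v)\ge N(r_A(v))>0$, so $\bar G=\Omega/N$ decays exponentially in $u$. Lemma 4 then gives the positive sign at all sufficiently late times, and $t_J$ is finite. ∎

Theorem 1 has a consequence for quenches such as those of [8]. Suppose that, at a single time $t_a\ge t_0+t_*$, we have $|\langle P\rangle+1/4t_a|\ge\kappa\ge2C/t_a^2$, with $C$ as in (10). Then (10) forces

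$$t_J\le t_a+c^{-1}\log_+(2C/\kappa). \tag{33}$$

So a plasma seen to have an averaged anisotropy of order one at such a time relaxes at a universal rate from then on. It cannot leave the hydrodynamic regime again.

## 4. AdS/CFT and the early-time flow

Theorem 1 leaves one way to postpone viscous hydrodynamics. This is a long initial stage with negative viscosity, whose dual is a slowly shrinking white hole. We show that such a white hole cannot come from the regular surface (8).

**Lemma 5.** *Let the state be regular at $\tau=0$, with the units of Theorem 1. If $L$ exceeds a universal constant, there is a $u\in[2L,3L]$ with $\bar G(u,L-2)\le g_0\equiv\exp(-L^{1/8})$.*

Suppose the contrary. Pass to the reversed picture and drop the bars. The slices $-3L\le v\le-L$ now cover $0<r<\infty$, and $r=0$ is the surface (8).

Near that surface $r^3=\tau n_2n_3^2$ has a timelike gradient. Moreover $B=2\log(n_3/r)$, and $n_3$ is a smooth function of $(v,r^3)$. Hence, as $r\to0$,

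$$rB'\to-2,\qquad r^3\dot B\to0,\qquad G\to G(0)<0. \tag{34}$$

Each slice has exactly one zero of $G$, so $m>0$ on all of it.

Let $h$ be the outgoing ray that reaches the boundary at time $-L+2$. Our supposition is that $G(h)>g_0$ on $[-3L,-2L]$. We derive incompatible lower and upper bounds on $\int|G(0)|\,dv$.

### 4.1 Lower bound: rays fall into $r=0$

At $v=-3L$ we have $N(h)\ge g_0/R^4$, so $D\le CL^{1/8}$. By (24), $\Gamma\le\delta$ at some $v_1\in[-3L,-2L]$, and $h\ge\frac25$ from then on. We work on $J=[v_1,v_1+L]$. Since $d(h^3)/dv=\frac32G(h)$,

$$\int_JG(h)\,dv\le C. \tag{35}$$

Let $q(v)<h(v)$ be the outgoing ray for which $\Delta=h^3-q^3$ equals $g_0/12$ at $v_1$. Put $q=0$ once it has reached $r=0$. Until then,

$$\dot\Delta=6\int_q^hr^3N\,dr>0. \tag{36}$$

With $\alpha=L^{-1/4}$, define an intermediate curve by $h_-^3=h^3-\min(\Delta,\alpha)$. It satisfies

$$h_-\ge\tfrac13,\qquad \dot h_-\ge V(h_-),\qquad 0\le G(h)-G(h_-)\le6\min(\Delta,\alpha).$$

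Evaluate $W$ and $\Gamma$ with lower limit $h_-$. At $v_1$ we have $G(h_-)\ge g_0/2$, so $D$ and $W$ are at most $CL^{1/8}$.

At all times $G(h_-)\ge-6\alpha$. Also $b(h_-)^2\le C(1+W)$, because $(r^{3/2}b)'=r^{1/2}X$ and $b(R)$ is bounded. Thus (21) gives

$$\dot W\le-\Gamma+C\alpha(1+W).$$

While $W=O(L^{1/8})$, the last term is $O(L^{-1/8})$. Since $\Gamma\ge c\min(W,1)$, the function $W$ then decreases whenever $W\ge1$. It therefore stays $O(L^{1/8})$, and $\int_J\Gamma\le CL^{7/8}$.

By Lemma 2, outside a set of times of measure $CL^{7/8}$,

$$\int_{h_-}^hr^3N\,dr\ge c\min(\Delta,\alpha). \tag{37}$$

By (36) and (37), $\Delta$ reaches $\alpha$ after $CL^{1/8}$ units of non-exceptional time. It then grows at a rate at least $c\alpha$ at such times. Since $\Delta\le R^3$, the ray $q$ reaches $r=0$ at a time $v_2\le v_1+CL^{7/8}$.

Now $|G(0)|=\int_0^h4r^3N\,dr-G(h)$. So (35) and (37) give

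$$\int_{v_2}^{v_1+L}|G(0)|\,dv\ge cL^{3/4}-C. \tag{38}$$

### 4.2 Upper bound: the available shear

Put $A=r^3B'$ and $Z=r^3d_+B$. Equation (3) becomes a two-speed transport system,

$$Z'=\frac3{2r}(Z-VA),\qquad \dot A+(VA)'=-\frac3{2r}(Z-VA).$$

We use the usual $L^1$ estimate for such systems. Multiply the two equations by $\operatorname{sgn}Z$ and $\operatorname{sgn}A$ respectively, and subtract. In the sense of distributions,

$$\partial_v|A|+\left(V|A|-|Z|\right)'\le\frac3r\max(V,0)\,|A|. \tag{39}$$

A point between $q$ and $h$ with $G>0$ lies on a ray that has been expanding since $v_1$. It therefore has $r\ge q(v_1)\ge\frac13$. So the right side of (39) is at most $C\,G(h)|A|$.

By (34), $V|A|-|Z|\to-2|G(0)|$ at $r=0$. Integrating (39), we find that $K=\int_q^h|A|\,dr$ obeys

$$\dot K+2|G(0)|\,\mathbf 1_{v>v_2}\le|Z(h)|+C\,G(h)K. \tag{40}$$

Initially $K\le C(g_0L^{1/8})^{1/2}\le C$, by Cauchy–Schwarz and the bound on $D$.

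Along $h$, equation (2) gives $d_+m\ge Z^2/R^3$, while $0\le m\le R^4$. Hence $\int_JZ(h)^2dv\le C$ and $\int_J|Z(h)|\,dv\le CL^{1/2}$.

By (35), the integrating factor in (40) is bounded. We conclude that

$$\int_{v_2}^{v_1+L}|G(0)|\,dv\le CL^{1/2}. \tag{41}$$

This contradicts (38) once $L$ exceeds a universal constant, and Lemma 5 is proved. ∎

### 4.3 The universal hydrodynamization time

Return to the original direction of time. Lemmas 4 and 5, together with (9), give a time $t_a\in[2L-3,\,3L-3]$ at which

$$\langle P\rangle=\frac1{4t_a}+O(t_a^{-2}).$$

Fix $L$ to be a sufficiently large universal number. Then (33) applies with $\kappa=1/4t_a$, and gives $t_J\le3L+C\log L$.

The exponential in (10) is now at most $C/t^2$, which proves the bound on $\langle P\rangle$ in (11). Integrating (32) from $t$ to infinity, with the help of (9), gives the bound on $\langle\mu\rangle$. This proves Theorem 2. ∎

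Thus, for any tolerance, there is a single value of $w$ beyond which every state regular at $\tau=0$ agrees with viscous hydrodynamics within that tolerance.

The result has three limits. Regularity outside the horizon is assumed, as it is in [1,3]. The bounds concern averages over a thermal time, and we have not evaluated the constants, so we do not derive the numerical value $w\simeq0.7$ of [9]. Finally, Theorem 1 allows a long stage of negative viscosity for general data on a null slice. We have not constructed such states, and none of the results depends on their existence.

## References

[1] A. Bernamonti and R. Peschanski, *Time-dependent AdS/CFT correspondence and the Quark-Gluon plasma*, arXiv:1102.0725.

[2] J. D. Bjorken, Phys. Rev. D 27 (1983) 140.

[3] R. A. Janik and R. Peschanski, arXiv:hep-th/0512162.

[4] R. A. Janik, arXiv:hep-th/0610144.

[5] S. Bhattacharyya, V. E. Hubeny, S. Minwalla and M. Rangamani, arXiv:0712.2456.

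[6] M. P. Heller et al., arXiv:0805.3774; S. Kinoshita, S. Mukohyama, S. Nakamura and K. Oda, arXiv:0807.3797.

[7] G. Beuf, M. P. Heller, R. A. Janik and R. Peschanski, arXiv:0906.4423.

[8] P. M. Chesler and L. G. Yaffe, arXiv:0906.4426.

[9] M. P. Heller, R. A. Janik and P. Witaszczyk, arXiv:1103.3452 and arXiv:1203.0755.

[10] J. Jankowski, G. Plewa and M. Spaliński, arXiv:1411.1969.

[11] M. P. Heller and M. Spaliński, arXiv:1503.07514; P. Romatschke, arXiv:1704.08699; A. Kurkela, W. van der Schee, U. A. Wiedemann and B. Wu, arXiv:1907.08101.

[12] G. Holzegel and J. Smulevici, arXiv:1103.3672; J. Dunn and C. Warnick, arXiv:1807.04986.

[13] S. de Haro, K. Skenderis and S. N. Solodukhin, arXiv:hep-th/0002230.

[14] R. Rougemont et al., arXiv:2105.02378.

[15] M. Dafermos and I. Rodnianski, arXiv:gr-qc/0309115 and arXiv:gr-qc/0512119.

[16] T. Dray and G. 't Hooft, Commun. Math. Phys. 99 (1985) 613; I. H. Redmount, Prog. Theor. Phys. 73 (1985) 1401.

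[17] S. H. Shenker and D. Stanford, arXiv:1306.0622.
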